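\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
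\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Density and sharp error terms for the visible points in cut-and-project sets from number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the points visible from the origin in cut-and-project sets built from a real number field $K$. For quadratic $K$ and convex symmetric windows, H. Shamir found their density, with an error $O(T^{-1/2})$ at scale $T$ and an extra logarithm in the plane. We find the density for every $K$ and every window. For convex windows with the origin in their interior, we obtain the error $O(T^{-1/(n-1)})$ when $K$ has degree $n\ge3$, and $O(T^{-1}\log T)$ when $K$ is quadratic and the dimension is at least $3$. Both bounds are optimal. In the planar quadratic case, which includes the Ammann--Beenker set, we obtain $O(T^{-1}\log T(\log\log T)^{11})$, and we show that the exponent $11$ cannot be lowered below $1/2$.
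\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $m\ge1$, and let $\cL$ be a lattice in the product $\bR^d\times\bR^m$ of a physical and an internal space. A set $\cW\subset\bR^m$ selects the points
\[
\Lambda(\cW,\cL)=\{\bm x\in\bR^d:(\bm x,\bm y)\in\cL\text{ for some }\bm y\in\cW\}.
\]
If $\cW$ is bounded, Jordan measurable and has an interior point, we call it a \emph{window}, and we call $\Lambda(\cW,\cL)$ a \emph{cut-and-project set}. Let $\Lambda_\star(\cW,\cL)$ be the set of its nonzero points. The \emph{visible points} are
\[
\Lambda_{vis}(\cW,\cL)=\{\bm x\in\Lambda_\star(\cW,\cL):t\bm x\notin\Lambda(\cW,\cL)\text{ for }0<t<1\}.
\]
An \emph{averaging set} is a bounded Jordan measurable set $D\subset\bR^d$ of positive volume, and the \emph{density} $\theta(\cP)$ of a point set $\cP$ is the limit of $\#(\cP\cap TD)/\vol(TD)$ as $T\to\infty$.

Suppose that $\cL$ projects injectively to $\bR^d$ and densely to $\bR^m$. Marklof and Str\"ombergsson \cite[Theorem 1]{MS} proved that the density of the visible points then exists, is positive, and is independent of $D$. We are interested in its value and in the size of the error
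\[
\cE(T)=\frac{\#(\Lambda_{vis}(\cW,\cL)\cap TD)}{\vol(TD)}-\theta(\Lambda_{vis}(\cW,\cL)).
\]

Our lattices come from a number field $K\subset\bR$ of degree $\rho+1\ge2$, whose other embeddings may be real or complex. Write $K\otimes\bR=\bR\times K'$, where $K'$ is the product of the completions at the other archimedean places, and let $\sigma:K\to K'$ be the natural map. The internal space is $(K')^d$, so $m=\rho d$, and
\begin{equation}\label{eq:lattice}
\cL=\{(\bm x,\sigma(\bm x)):\bm x\in\cO_K^d\}.
\end{equation}
Up to a linear map, the Ammann--Beenker point set is the case of $K=\bQ(\sqrt2)$, $d=2$ and a centrally symmetric octagon.

The earlier results concern quadratic fields. Hammarhjelm \cite{Ham} computed the density in planar examples over $\bQ(\sqrt2)$ and $\bQ(\sqrt5)$. Gringlaz, Kumar and Weiss \cite{GKW} showed that for convex $D$ and convex, centrally symmetric $\cW$,
\begin{equation}\label{eq:old}
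\cE(T)=O\Big(\frac{\log T}{\sqrt T}\Big)\ \text{ if }d=2,\qquad
\cE(T)=O\Big(\frac1{\sqrt T}\Big)\ \text{ if }d\ge3.
\end{equation}
They needed a condition on $K$ which, by Rudnick \cite{Rud}, holds for exactly seven fields. Shamir \cite[Theorem 1.1]{Sha} obtained a density formula and the bounds \eqref{eq:old} for all real quadratic fields, under the same assumptions on $D$ and $\cW$.

In Sections \ref{sec:density} and \ref{sec:planar} we double the exponent in \eqref{eq:old}, remove the symmetry assumption, and treat fields of every degree. Call a bounded set \emph{tame} if the $\delta$-neighborhood of its boundary has volume $O(\delta)$ for $0<\delta\le1$. Bounded convex sets, bounded Lipschitz domains and their finite unions are tame. For a nonzero ideal $I$ of $\cO_K$, put
\begin{equation}\label{eq:WI}
\cW_I=\cW\setminus\bigcup_{t\in I^{-1},\ 0<t<1}\sigma(t)^{-1}\cW .
\end{equation}

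\begin{thm}\label{thm:main}
Let $K\subset\bR$ be a number field of degree $\rho+1\ge2$, let $d\ge2$, and let $\cL$ be as in \eqref{eq:lattice}. For every window $\cW$,
\begin{equation}\label{eq:density}
\theta(\Lambda_{vis}(\cW,\cL))=\frac1{\zeta_K(d)\covol(\cL)}\sum_{I}\frac{\vol(\cW_I)}{N(I)^d}.
\end{equation}
Suppose in addition that $\cW$ and $D$ are tame and that $\bm0$ is an interior point of $\cW$. Then the sum is finite, and as $T\to\infty$:
\begin{enumerate}[label=(\arabic*)]
\item If $\rho\ge2$, then $\cE(T)=O(T^{-1/\rho})$.
\item If $\rho=1$ and $d\ge3$, then $\cE(T)=O\big(\frac{\log T}{T}\big)$.
\item If $\rho=1$, $d=2$ and $\cW$ is convex, then $\cE(T)=O\big(\frac{\log T\,(\log\log T)^{11}}{T}\big)$.
\end{enumerate}
The implied constants depend on $K,d,\cW$ and $D$.
\end{thm}

\begin{rmk}\label{rmk:symmetric}
If $K$ is quadratic and $\cW$ is convex and centrally symmetric, then $\cW_I=\cW\setminus r_I\cW$, where $r_I=\max\{|\sigma(t)|^{-1}:t\in I^{-1},\ 0<t<1\}$. In this case \eqref{eq:density} is the formula of \cite{Sha}.
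\end{rmk}

One might hope that the bound in (2) also holds for $d=2$. In Section \ref{sec:lower} we show that it does not, and that (1) and (2) are optimal for every field and every dimension, even among convex, centrally symmetric windows.

\begin{thm}\label{thm:lower}
Let $K,d,\cL$ be as in Theorem \ref{thm:main}, and let $D=[-1,1]^d$. There are a parallelepiped $\cW$ centered at the origin, a constant $c>0$, and arbitrarily large $T$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $|\cE(T)|\ge c\,T^{-1/\rho}$, if $\rho\ge2$;
\item $|\cE(T)|\ge c\,\frac{\log T}{T}$, if $\rho=1$ and $d\ge3$;
\item $|\cE(T)|\ge c\,\frac{\log T\,(\log\log T)^{1/2}}{T}$, if $\rho=1$ and $d=2$.
\end{enumerate}
In (2) and (3) one can take $\cW=[-w,w]^d$ for any $w$ in a residual subset of $[1,2]$.
\end{thm}

\begin{rmk}
We do not determine the exact power of $\log\log T$ in the planar quadratic case. If the window in Theorem \ref{thm:main} (3) is tame but not convex, we prove only $\cE(T)=O(T^{-1}\log^2T)$.
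\end{rmk}

\begin{rmk}
Sorting points by their greatest common divisor and applying M\"obius inversion is the approach of \cite{Ham,GKW,Sha}. The bound \eqref{eq:old} comes from examining the boundary of $TD\times\cW$ at one scale. We use all dyadic scales, with band-limited approximations of the kind constructed by Colzani, Gigante and Travaglini \cite{CGT}. For counting all lattice points in boxes and product regions, see Skriganov \cite{Skr}, Widmer \cite{Wid}, and Koivusalo and Lagac\'e \cite{KL}.

The planar quadratic case needs cancellation in the M\"obius sum, as does Walfisz's estimate for the mean of Euler's function \cite{Wal}. We obtain it by combining Karatsuba's count of relations among reciprocals of primes \cite{Kar} (see also \cite{BG}) with the count of congruent pairs behind Gallagher's larger sieve \cite{Gal}. The choice of primes in the proof of Theorem \ref{thm:lower} (3) is modeled on Montgomery's lower bound for the error in the mean of Euler's function \cite{Mon}.
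\end{rmk}

\section{Visible density and error terms for a general number field}\label{sec:density}

\subsection{Notations}

We refer to \cite{Nar} for standard facts on number fields. Ideals are nonzero, and are integral unless called fractional. We write $N(I)$ for the norm, $\mu_K$ for the M\"obius function, $\zeta_K$ for the Dedekind zeta function, $\mathfrak d$ for the different, and $D_K=N(\mathfrak d)$. There are $O(x)$ ideals of norm at most $x$. The notation $A\ll B$ means $A=O(B)$.

Write $K'=\prod_vK_v$, and let $\Tr'$ and $N'$ be the trace and norm of this $\bR$-algebra. The norm $\|\cdot\|$ of a vector is the largest absolute value of its real or complex coordinates. For a fractional ideal $I$ let $\cL_I=\{(\bm x,\sigma(\bm x)):\bm x\in I^d\}$, so that $\covol(\cL_I)=N(I)^d\covol(\cL)$. Taking the field norm of a nonzero coordinate gives
\begin{equation}\label{eq:norm}
\|\bm x\|\,\|\sigma(\bm x)\|^\rho\ge N(I)\qquad(\bm0\ne\bm x\in I^d).
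\end{equation}
For quadratic $K$, applying this to differences shows that every axis-parallel rectangle $R\subset\bR^2$ satisfies
\begin{equation}\label{eq:rectangle}
\#\{x\in I:(x,\sigma(x))\in R\}\le1+\vol(R)/N(I).
\end{equation}

Fourier transforms on $(K')^d$ are taken with respect to the pairing $\Tr'(\sum_i\eta_iy_i)$. The dual of $\cL_I$ is then $\cL_{I^*}$, where $I^*=(I\mathfrak d)^{-1}$. By \eqref{eq:norm}, neither $\cL$ nor its dual has a nonzero vector with zero physical part. Hence $\cL$ projects injectively to the physical space and densely to the internal space.

Finally, $\Lambda_{prim}(\cW,\cL,I)$ is the set of points of $\Lambda(\cW,\cL)$ whose coordinates generate the ideal $I$.

\subsection{Counting lemmas}

In this subsection we allow $d=1$.

\begin{defn}
A function on an $a$-dimensional space has \emph{level} $j$ if it is continuous, is $O((1+\|\bm x\|)^{-a-1})$, and has Fourier transform supported in $\{\|\bm\xi\|\le2^j\}$.
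\end{defn}

\begin{lem}\label{lem:approx}
Let $f$ be the indicator function of a nonempty tame set $A$ in an $a$-dimensional space, and put $\omega_j(\bm x)=(1+2^j\dist(\bm x,\partial A))^{-a-10}$. For each integer $j\ge0$ there are real functions $f_j,f_j^+$ of level $j$ such that, with $f_{-1}=0$,
\[
|f-f_j|+|f-f_{j-1}|\le f_j^+\ll\omega_j,\qquad\int\omega_j\ll2^{-j}.
\]
\end{lem}

\begin{proof}
Take a Schwartz function $\varphi\ge0$ of level $0$ and integral $1$. Put $\varphi_j(\bm x)=2^{ja}\varphi(2^j\bm x)$ and $f_j=f*\varphi_j$. The function $f$ is constant on the open ball of radius $\dist(\bm x,\partial A)$ around $\bm x$, so $|f-f_j|\ll\omega_j$. Since $\omega_{j-1}\ll\omega_j$ and $f\ll\omega_0$, also $|f-f_{j-1}|\ll\omega_j$.

The ratio $\omega_j(\bm x-\bm y)/\omega_j(\bm x)$ and its reciprocal are at most $(1+2^j\|\bm y\|)^{a+10}$. Thus $\omega_j*\varphi_j\asymp\omega_j$, and we let $f_j^+$ be a large constant multiple of $\omega_j*\varphi_j$.

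For every $\delta>0$, the $\delta$-neighborhood of $\partial A$ has volume $O(\delta+\delta^a)$. Using this for $\delta=2^{i-j}$, $i\ge0$, we get $\int\omega_j\ll\sum_i2^{-i(a+10)}2^{ia-j}\ll2^{-j}$.
\end{proof}

For an ideal $I$ and $T>0$, put $X=T/N(I)$. For functions $F$ on $\bR^d$ and $G$ on $\bR^m$, define
\[
M_I(F,G)=\frac{X^d}{\covol(\cL)}\int F\int G,\qquad
E_I(F,G)=\sum_{\bm x\in I^d}F(\bm x/T)G(\sigma(\bm x))-M_I(F,G).
\]
If $|F|\le F^+$ and $|G|\le G^+$, the triangle inequality gives
\begin{equation}\label{eq:majorant}
|E_I(F,G)|\le E_I(F^+,G^+)+2M_I(F^+,G^+).
\end{equation}
If $F$ has level $j$ and $G$ has level $k$, Poisson summation gives the finite sum
\begin{equation}\label{eq:poisson}
E_I(F,G)=\frac{X^d}{\covol(\cL)}\sum_{\bm0\ne\bm\xi\in(I^*)^d}\widehat F(T\bm\xi)\,\widehat G(\sigma(\bm\xi)).
\end{equation}
By \eqref{eq:norm} for $I^*$, such functions satisfy
\begin{equation}\label{eq:vanish}
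E_I(F,G)=0\qquad\text{whenever }2^{j+\rho k}<X/D_K.
\end{equation}

\begin{lem}\label{lem:count}
Let $D\subset\bR^d$ and $\cW\subset\bR^m$ be nonempty tame sets, and put
\[
R_I(T)=\#(\Lambda_\star(\cW,\cL_I)\cap TD)-\frac{\vol(TD)\vol(\cW)}{N(I)^d\covol(\cL)}.
\]
For all ideals $I$ and all $T>0$, with $X=T/N(I)$, we have $R_I(T)\ll X^d$ and
\[
R_I(T)\ll\begin{cases}X^{d-1/\rho}&\text{if }\rho\ge2,\\ X^{d-1}\log(2+X)&\text{if }\rho=1.\end{cases}
\]
The constants depend only on $K$, $d$, the tameness constants of $D$ and $\cW$, and the radii of balls around $\bm0$ containing them.
\end{lem}

\begin{proof}
Suppose first that $X\ge2D_K$. Let $f,g$ be the indicator functions of $D,\cW$, so that $R_I(T)=E_I(f,g)+O(1)$. Take $f_j,f_j^+,g_k,g_k^+$ from Lemma \ref{lem:approx}, and put $h_k=g_k-g_{k-1}$. Then $h_k$ has level $k$, and $|h_k|\le g_k^+$.

Let $n\ge0$ be an integer with $X\ll2^{\rho n}<X/D_K$. We have
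\begin{equation}\label{eq:decomposition}
E_I(f,g)=E_I(f,g-g_n)+\sum_{k=0}^nE_I(f,h_k).
\end{equation}
By \eqref{eq:majorant} and \eqref{eq:vanish}, with $j=\rho(n-k)$,
\begin{equation}\label{eq:pieces}
\begin{aligned}
|E_I(f,g-g_n)|&\le2M_I(f_0^+,g_n^+)\ll X^d2^{-n},\\
|E_I(f,h_k)|&=|E_I(f-f_j,h_k)|\le2M_I(f_j^+,g_k^+)\ll X^d2^{-n}2^{-(\rho-1)(n-k)}.
\end{aligned}
\end{equation}
Summing over $k$ gives the second bound, which implies the first in this range.

Now let $X<2D_K$. It suffices to show that the number of points is $O(X^d)$. By \eqref{eq:norm} there are none when $X$ is below a positive constant. Otherwise, take a ball $B\supset D$ centered at $\bm0$. Then $TD\subset2D_KN(I)B$, and the case already proved, applied to $B$, shows that there are $O(1)$ points.
\end{proof}

\subsection{Description of the visible points}

\begin{lem}\label{lem:description}
For every window $\cW$, the sets $\cW_I$ are Jordan measurable, and
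\[
\Lambda_{vis}(\cW,\cL)=\biguplus_I\Lambda_{prim}(\cW_I,\cL,I).
\]
If $\bm0$ is an interior point of $\cW$, then only finitely many $\cW_I$ are nonempty, and finitely many $t$ suffice in \eqref{eq:WI}. If $\cW$ is also tame, then so is each $\cW_I$.
\end{lem}

\begin{proof}
If the coordinates of $\bm x$ generate $I$, then $t\bm x\in\cO_K^d$ exactly when $t\in I^{-1}$. In that case $t\bm x\in\Lambda(\cW,\cL)$ exactly when $\sigma(\bm x)\in\sigma(t)^{-1}\cW$. This gives the decomposition.

For $\bm y\in(K')^d$ let $\bm y_v\in K_v^d$ be its component at the place $v$. On the open set $\{\min_v\|\bm y_v\|>\delta\}$, the relation $\sigma(t)\bm y\in\cW$ forces $\|\sigma(t)\|\ll1/\delta$, which leaves finitely many $t$ in \eqref{eq:WI}. So $\partial\cW_I$ lies in the union of $\partial\cW$, the sets $\sigma(t)^{-1}\partial\cW$ and the subspaces $\{\bm y_v=\bm0\}$. This union is null.

Now suppose $\{\|\bm y\|\le\eps\}\subset\cW\subset\{\|\bm y\|\le1/\eps\}$. If $N(I)$ is large, Minkowski's theorem gives $t\in I^{-1}$ with $0<t<1$ and $\|\sigma(t)\|\le\eps^2$. Then $\cW_I$ is empty.

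Minkowski's theorem also gives, for each place $v$ of $K'$, an element $t_v\in\cO_K\cap(0,1)$ such that the components of $\sigma(t_v)$ away from $v$ have absolute value at most $\eps^2$. For a small fixed $\delta$, every $\bm y\in\cW$ with $\|\bm y_v\|\le\delta$ satisfies $\sigma(t_v)\bm y\in\cW$. Thus the $t_v$, together with the finitely many $t$ found above for this $\delta$, suffice in \eqref{eq:WI}. It follows that $\partial\cW_I$ is covered by finitely many invertible linear images of $\partial\cW$, which proves the last assertion.
\end{proof}

\subsection{Density calculation}

\begin{proof}[Proof of \eqref{eq:density} and of Theorem \ref{thm:main} (1), (2)]
Let $D$ and $\cW'$ be tame, and fix $I$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\#(\Lambda_{prim}(\cW',\cL,I)\cap TD)=\frac{\vol(TD)\vol(\cW')}{\zeta_K(d)N(I)^d\covol(\cL)}+\sum_J\mu_K(J)R_{IJ}(T),
\end{equation}
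where $R_{IJ}$ is formed with $\cW'$. By Lemma \ref{lem:count}, the terms with $N(J)>T$ contribute $O(\sum_{N(J)>T}T^d/N(J)^d)=O(T)$. The other terms contribute $O(T^{d-1/\rho})$ if $\rho\ge2$, since $d-1/\rho>1$. If $\rho=1$ they contribute $O(T^{d-1}\log T)$ for $d\ge3$, and $O(T\log^2T)$ for $d=2$.

In particular, $\Lambda_{prim}(\cW',\cL,I)$ has density $\vol(\cW')/(\zeta_K(d)N(I)^d\covol(\cL))$. Approximating from inside and outside by finite unions of boxes extends this to all bounded Jordan measurable $\cW'$ and all averaging sets. Apply it to each $\cW_I$. By Lemma \ref{lem:count} for balls containing $D$ and $\cW$, the ideal $I$ accounts for $O(T^d/N(I)^d)$ visible points in $TD$, uniformly in $I$. So Lemma \ref{lem:description} and dominated convergence give \eqref{eq:density}.

Under the additional assumptions of the theorem, there are finitely many nonempty $\cW_I$ and they are tame. Adding up \eqref{eq:mobius} with $\cW'=\cW_I$ proves (1) and (2). It also gives $\cE(T)\ll T^{-1}\log^2T$ when $\rho=1$ and $d=2$.
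\end{proof}

\section{Cancellation in the planar quadratic case}\label{sec:planar}

\subsection{Notations}

In this section $K,\cW,D$ are as in Theorem \ref{thm:main} (3). We fix an ideal $I$ with $\cW_I\ne\emptyset$, on which constants may depend. The functions $f,g,f_j,g_k,h_k,f_j^+,g_k^+$ and the errors $R_J(T)$ are those of Lemma \ref{lem:count} and its proof, for the sets $D$ and $\cW_I$. We take $T$ large and write
\[
L=\log T,\qquad\ell=\log\log T.
\]
By \eqref{eq:mobius} and Lemma \ref{lem:description}, our goal is
\begin{equation}\label{eq:goal}
\sum_J\mu_K(J)R_{IJ}(T)\ll TL\ell^{11}.
\end{equation}

We regard $K$ as a subring of $\bR^2$ through $x\mapsto(x,\sigma(x))$, with coordinatewise operations. For $z\in\bR^2$ put
\[
\psi(z)=\exp\big(2\pi i(z_1-z_2)/\sqrt{D_K}\big).
\]
Since $\mathfrak d=(\sqrt{D_K})$, for $a\in K$ the character $x\mapsto\psi(ax)$ of $\cO_K$ is trivial exactly when $a\in\cO_K$. The symbol $\bE$ denotes the average over a finite set.

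Fix one ideal in each ideal class. Given an ideal $\fn$, let $\mathfrak c$ be the fixed ideal for which $\fn\mathfrak c$ is principal. Multiplying by a unit, choose a generator $\gamma_\fn$ of $\fn\mathfrak c$ with
\[
|\gamma_\fn|\asymp|\sigma(\gamma_\fn)|\asymp N(\fn)^{1/2}.
\]

For an integer $i\ge\ell^3$, a \emph{block of index $i$} is the set of all prime ideals in one ideal class with norm in $(2^i,2^{i+1}]$. By the prime ideal theorem for ideal classes, it has $\asymp2^i/i$ elements.

\begin{defn}\label{def:family}
Let $0\le u,v\le2L$ be integers. A \emph{product family} with parameters $u,v$ is a set of ideals
\[
\cJ=\{\fb\fp_0\fp_1\fp_2\fp_3\fp_4:\fb\in\cB,\ \fp_i\in\cP_i\}
\]
of the following kind. The $\cP_i$ are five distinct blocks, and their largest index is $v$. The ideals in $\cB$ lie in one class, have norm in $[2^u,2^{u+1})$, and have no prime factor in these blocks. Finally, $\#\cB\ge2^u/L^2$.

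For $J=\fb\fp_0\cdots\fp_4\in\cJ$ we put $\Gamma_J=\gamma_\fb\gamma_{\fp_0}\cdots\gamma_{\fp_4}$.
\end{defn}

\subsection{An exponential sum over a product family}

\begin{lem}\label{lem:exponential}
Let $\cJ$ be a product family with parameters $u,v$, and let $0<t\le u$. If $z\in\bR^2$ satisfies $\|z\|\le T^4$ and $|z_2|\ge2^{u/2+t}$, then
\[
\bE_{J\in\cJ}\,\psi(z/\Gamma_J)\ll(\ell v/t)^2.
\]
\end{lem}

\begin{proof}
Put $r=\lfloor t/(16v)\rfloor$ and $s=\lceil\ell\rceil$. We may assume $r\ge s$, since the bound is trivial otherwise. Errors of size $O(L^{-2})$ are acceptable, as $t\le2L$. Write $P=\#\cP_0$.

\emph{Rounding.} For $\fb\in\cB$ choose $a_\fb\in\cO_K$ with $\|a_\fb-z/\gamma_\fb\|\ll1$. Replacing $z/\gamma_\fb$ by $a_\fb$ changes each term by $O(2^{-\ell^3/2})$. If $a_\fb=a_{\fb'}$, then
\[
|\sigma(\gamma_\fb)-\sigma(\gamma_{\fb'})|\ll2^u/|z_2|\le2^{u/2-t},\qquad|\gamma_\fb-\gamma_{\fb'}|\ll2^{u/2}.
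\]
The map $\fb\mapsto\gamma_\fb$ is injective on $\cB$. So by \eqref{eq:rectangle}, each value of $a_\fb$ comes from $O(2^{u-t})$ ideals. For uniformly random $\fb\in\cB$, each value therefore has probability at most $\eta$, where $\eta\ll L^22^{-t}$.

\emph{Sampling.} Every block has more than $r$ elements. The average over $\cP_1\times\dots\times\cP_4$ is the mean of the averages over $\cQ_1\times\dots\times\cQ_4$, where $\cQ_i$ runs through the $r$-element subsets of $\cP_i$. Fix such subsets. Let $q$ run through the products $\gamma_{\fq_1}\cdots\gamma_{\fq_4}$ with $\fq_i\in\cQ_i$, and let $Q$ be the product of all $4r$ elements $\gamma_\fq$ with $\fq\in\bigcup_i\cQ_i$. It suffices to bound
\[
S=\bE_{\fp\in\cP_0}\bE_{\fb\in\cB}|\Xi(a_\fb,\fp)|,\qquad\text{where }\ \Xi(a,\fp)=\bE_q\,\psi\Big(\frac a{\gamma_\fp q}\Big).
\]
Each $\gamma_\fq$ has $\|\gamma_\fq\|\le2^v$. Hence $N(Q)=|Q\sigma(Q)|\le2^{8rv}\le2^{t/2}$. As $t\ge16\ell v$, we get
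\begin{equation}\label{eq:eta}
\eta N(Q)\ll L^22^{-t/2}\le2^{-v}\ll1/P.
\end{equation}

\emph{Moments.} The value $\Xi(a,\fp)$ depends only on $a$ modulo $\gamma_\fp Q$. Let $\nu(a)$ be the probability that $a_\fb\equiv a\pmod Q$, and let $\nu_\fp(a)$ be the probability that $a_\fb\equiv a\pmod{\gamma_\fp Q}$. By the H\"older and Cauchy--Schwarz inequalities,
\[
S^{2s}\le\Big(\bE_\fp\sum_{a\bmod\gamma_\fp Q}\nu_\fp(a)|\Xi(a,\fp)|^s\Big)^2\le\Sigma_1\Sigma_2,
\]
where, omitting the classes with $\nu(a)=0$,
\[
\Sigma_1=\bE_\fp\sum_{a\bmod\gamma_\fp Q}\frac{\nu_\fp(a)^2}{\nu(a)},\qquad
\Sigma_2=\bE_\fp\sum_{a\bmod\gamma_\fp Q}\nu(a)|\Xi(a,\fp)|^{2s}.
\]
For both sums we use that a nonzero element of $\cO_K$ of norm $T^{O(1)}$ has $O(L)$ prime divisors.

Fix a class $c$ modulo $Q$. The quantity $\bE_\fp\sum_{a\equiv c}\nu_\fp(a)^2$ is the probability, for independent $\fb,\fb',\fp$, that $a_\fb\equiv c\pmod Q$ and $\gamma_\fp Q\mid a_\fb-a_{\fb'}$. The case $a_\fb=a_{\fb'}$ contributes at most $\nu(c)\eta$. In the other case $\fp$ divides the nonzero difference, so the contribution is $O(\nu(c)^2L/P)$. Dividing by $\nu(c)$, summing over $c$ and using \eqref{eq:eta}, we obtain
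\[
\Sigma_1\ll\eta N(Q)+L/P\ll L/P.
\]

In $\Sigma_2$ write $a=c+Qx$, with $x$ running modulo $\gamma_\fp$. Expanding the power gives an average over $q^{(1)},\dots,q^{(2s)}$ of $\psi(a\Theta/\gamma_\fp)$, where
\[
\Theta=\sum_{j=1}^s\frac1{q^{(j)}}-\sum_{j=s+1}^{2s}\frac1{q^{(j)}}.
\]
The element $Q\Theta$ lies in $\cO_K$ and has norm $T^{O(1)}$. The sum over $x$ vanishes unless $\gamma_\fp\mid Q\Theta$, and it has $N(\gamma_\fp)\ll LP$ terms. Therefore
\[
\Sigma_2\ll LP\big(\Pr(\Theta=0)+L/P\big).
\]
If some $\fq\in\cQ_i$ occurs in exactly one $q^{(j)}$, then $\Theta$ has $\fq$-adic valuation $-1$. So if $\Theta=0$, then for each $i$ the $2s$ primes drawn from $\cQ_i$ take at most $s$ values. Thus
\[
\Pr(\Theta=0)\le\left(\binom rs\Big(\frac sr\Big)^{2s}\right)^4\le\Big(\frac{es}r\Big)^{4s}.
\]

Altogether $S^{2s}\le CL^3\big((es/r)^{4s}+1/P\big)$, with $C$ depending only on $K$. We have $L^{1/s}\le e$ and $P^{-1/(2s)}\le2^{-\ell^2/5}\le L^{-2}$. Taking roots gives $S\ll(s/r)^2+L^{-2}\ll(\ell v/t)^2$.
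\end{proof}

\subsection{The average error in a product family}

The convexity of $\cW$ is used only in the following lemma.

\begin{lem}\label{lem:strip}
For every nonzero $\bm b\in\bR^2$ and every $\tau>0$, the integral of $g_k^+$ over the strip $\{|\bm b\cdot\bm y|\le\tau\|\bm b\|\}$ is $O(2^{-k}\tau)$.
\end{lem}

\begin{proof}
By the bound $g_k^+\ll\omega_k$ of Lemma \ref{lem:approx}, it is enough to show that the $\delta$-neighborhood of $\partial\cW_I$ meets the strip in area $O(\delta\tau)$ for every $\delta>0$. By Lemma \ref{lem:description}, $\partial\cW_I$ is covered by finitely many nonzero real multiples of $\partial\cW$, so we may consider $\partial\cW$ instead.

The gauge $p(\bm y)=\inf\{c>0:\bm y\in c\cW\}$ is Lipschitz and comparable to $\|\bm y\|$. Hence $p(\bm y)=1+O(\delta)$ on the neighborhood. For small $\delta$, its points in the strip lie in a set of angles of measure $O(\tau)$, and on each ray they lie in a bounded interval of length $O(\delta)$. Polar coordinates give the bound. For $\delta\gg1$, the neighborhood lies in a ball of radius $O(\delta)$, and the bound is clear.
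\end{proof}

\begin{lem}\label{lem:family}
Let $\cJ$ be a product family with parameters $u,v$, and suppose that $X=T/\max_{J\in\cJ}N(IJ)$ is at least $2D_K$. Then
\[
\bE_{J\in\cJ}\,R_{IJ}(T)\ll XL\ell^2\frac v{\max(u,v)}.
\]
\end{lem}

\begin{proof}
We have $T/N(IJ)\asymp X$ throughout the family. If $u\le v$, the claim follows from Lemma \ref{lem:count}, so let $u>v$. Let $n$ be the largest integer with $2^n<X/D_K$. By \eqref{eq:decomposition} and \eqref{eq:pieces},
\[
R_{IJ}(T)=\sum_{k=1}^nE_{IJ}(f,h_k)+O(X),\qquad E_{IJ}(f,h_k)\ll X.
\]
We will show that, for $1\le k\le n$,
\begin{equation}\label{eq:onescale}
\bE_JE_{IJ}(f,h_k)\ll X/H,\qquad\text{where }H=\frac{\min(k,u)}{\ell v}.
\end{equation}
Summing over $k$ then gives $O(X\ell v(\ell+L/u))$, which suffices because $u\le2L$.

We may assume $H\ge2$, so that $k\ge\ell^4$. Put $j=n-k+\lceil\log_2H\rceil$. Since $E_{IJ}(f_{n-k},h_k)=0$ by \eqref{eq:vanish},
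\[
E_{IJ}(f,h_k)=E_{IJ}(f-f_j,h_k)+\sum_{n-k<i\le j}E_{IJ}(f_i-f_{i-1},h_k).
\]
By \eqref{eq:majorant}, the first term has absolute value at most $E_{IJ}(f_j^+,g_k^+)+O(X/H)$. So \eqref{eq:onescale} follows from the next claim: if $n-k<i\le j$, and $F,G$ have levels $i,k$ and satisfy $|F|\le f_i^+$ and $|G|\le g_k^+$, then
\begin{equation}\label{eq:pair}
\bE_JE_{IJ}(F,G)\ll X\,2^{i+k-n}H^{-2}.
\end{equation}

Put $Y=(T/X)^{1/2}$, so that $|\Gamma_J|\asymp|\sigma(\Gamma_J)|\asymp Y$ and $Y\ge2^{u/2}$. There is a fractional ideal $\fa$, taken from a fixed finite list, such that $(IJ)^*=(\sqrt{D_K}\,\Gamma_J)^{-1}\fa$ for all $J\in\cJ$. Write the frequencies in \eqref{eq:poisson} as $\bm\xi=-\bm\alpha/(\sqrt{D_K}\,\Gamma_J)$. Only nonzero $\bm\alpha\in\fa^2$ with
\[
\|\bm\alpha\|\ll2^iY/T,\qquad\|\sigma(\bm\alpha)\|\ll2^kY
\]
can contribute. This set $\mathcal A$ of vectors does not depend on $J$. By \eqref{eq:rectangle} it has $O(4^{i+k-n})$ elements, and by \eqref{eq:norm} each of them satisfies
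\begin{equation}\label{eq:alphalarge}
\|\sigma(\bm\alpha)\|\gg T/(2^iY)\gg2^kY/H.
\end{equation}
With $z=(T\bm\alpha\cdot\bm x,\ \sigma(\bm\alpha)\cdot\bm y)$, formula \eqref{eq:poisson} becomes
\begin{equation}\label{eq:integral}
E_{IJ}(F,G)=\frac{T^2}{N(IJ)^2\covol(\cL)}\sum_{\bm\alpha\in\mathcal A}\iint F(\bm x)G(\bm y)\,\psi(z/\Gamma_J)\,d\bm x\,d\bm y.
\end{equation}
The factor $T^2/N(IJ)^2$ is $X^2$ times a product of weights in $(0,1]$, one for each of $\fb,\fp_0,\dots,\fp_4$. Lemma \ref{lem:exponential} remains true with these weights inserted. Indeed, the weights of $\fb$ and $\fp_0$ are dropped when absolute values are taken in $S$. The other weights are included in the average defining $\Xi$, and are bounded by $1$ after the sum over $x$ in $\Sigma_2$ has been evaluated.

Fix $\bm\alpha\in\mathcal A$, and recall that $\iint f_i^+g_k^+\ll2^{-i-k}$. First consider the region where $\max(\|\bm x\|,\|\bm y\|)>T$ or $|\sigma(\bm\alpha)\cdot\bm y|\le2^{-k/2}\|\sigma(\bm\alpha)\|$. By Lemmas \ref{lem:approx} and \ref{lem:strip}, the integral of $|FG|$ over it is
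\[
\ll2^{-i-k}(T^{-1}+2^{-k/2})\ll2^{-i-k}H^{-2},
\]
since $H\le k\ll L$. Outside this region we have $\|z\|\le T^4$, and \eqref{eq:alphalarge} gives $|z_2|\gg2^{u/2+k/2}/k$. As $k$ is large, $|z_2|\ge2^{u/2+t}$ with $t=\min(k,u)/4$. Lemma \ref{lem:exponential} then bounds the weighted average of $\psi(z/\Gamma_J)$ by $O(H^{-2})$.

Thus the average of \eqref{eq:integral} is $O(X^2\,4^{i+k-n}\,2^{-i-k}H^{-2})$. Since $X\asymp2^n$, this is \eqref{eq:pair}.
\end{proof}

\subsection{Summing over the families, Theorem \ref{thm:main} (3)}

Order the blocks by their index, breaking ties in a fixed way. Call a block \emph{simple} for a squarefree ideal $J$ if it contains exactly one prime factor of $J$.

\begin{lem}\label{lem:mertens}
Let $\ell^3\le V\le U\le4L$. Consider the squarefree ideals $J$ which have no prime factor of norm above $2^{U+1}$, and at most four simple blocks of index below $V$. The sum of $1/N(J)$ over them is $O(\ell^7U/V)$.
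\end{lem}

\begin{proof}
We bound the sum by a product over three ranges of primes. By Mertens' estimate for $K$, the primes too small to lie in a block give a factor $O(\ell^3)$, and the primes with norm in $(2^V,2^{U+1}]$ give a factor $O(U/V)$.

For a block $\cP$ of index $i$, let $s_\cP=\sum_{\fp\in\cP}1/N(\fp)\ll1/i$. The block gives a factor $s_\cP$ if it is simple, and at most $e^{s_\cP}-s_\cP=1+O(i^{-2})$ if it is not. So the blocks of index below $V$ give $O((1+\sum_\cP s_\cP)^4)=O(\ell^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
We prove \eqref{eq:goal}. By Lemma \ref{lem:count}, any collection of ideals with $N(J)\gg T$ contributes $O(T)$, and each ideal contributes $O(TL/N(J))$. Hence, by Lemma \ref{lem:mertens} with $U=V=2L$, the squarefree ideals with at most four simple blocks contribute $O(TL\ell^7)$.

For any other squarefree $J$, let $\cP_0,\dots,\cP_4$ be its first five simple blocks, and write $J=\fb\fp_0\cdots\fp_4$ with $\fp_i\in\cP_i$. Group these ideals according to the five blocks, the class of $\fb$, the sign $\mu_K(\fb)$, and $u=\lfloor\log_2N(\fb)\rfloor$. Let $v$ be the index of $\cP_4$.

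The $\cP_i$ are the first five simple blocks of $J$ exactly when $\fb$ has no prime factor in them and no simple block before $\cP_4$. This is a condition on $\fb$ alone. So each group has the product form of Definition \ref{def:family}. On each group $\mu_K(J)$ is constant, and $N(J)$ varies by a bounded factor.

The groups containing an ideal with $N(IJ)>T/(2D_K)$ contribute $O(T)$ in total. The other groups have $u,v\le2L$. Over those with $\#\cB<2^u/L^2$, the total of $1/N(J)$ is $O(L\cdot L^{-2}\ell^5)$, so they contribute $O(T\ell^5)$.

Each remaining group $\cJ$ is a product family, and Lemma \ref{lem:family} gives
\[
\sum_{J\in\cJ}\mu_K(J)R_{IJ}(T)\ll TL\ell^2\frac v{\max(u,v)}\sum_{J\in\cJ}\frac1{N(J)}.
\]
Collect the groups with $V\le v<2V$ and $U/2\le\max(u,v)<U$, where $U$ and $V$ have the form $2^a\ell^3$ with integers $a\ge0$. By Lemma \ref{lem:mertens}, each pair $(U,V)$ contributes $O(TL\ell^9)$. There are $O(\ell^2)$ pairs, and \eqref{eq:goal} follows.
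\end{proof}

\section{Lower bounds for the error term}\label{sec:lower}

Throughout this section $D=[-1,1]^d$. Since $D$ is star-shaped, the visible points in $TD$ are determined by the finite set $\Lambda(\cW,\cL)\cap TD$.

\subsection{Fields of degree at least three, Theorem \ref{thm:lower} (1)}

We find windows which can be dilated by a factor $1+cT^{-1/\rho}$ without gaining any point in $TD$.

\begin{proof}[Proof of Theorem \ref{thm:lower} (1)]
Choose $\beta_1,\dots,\beta_\rho\in\cO_K$ whose images form an $\bR$-basis of $K'$, and put $B=\max_i|\beta_i|$. For invertible $a\in K'$, define the parallelepiped
\[
\cW(a)=\{\bm y\in(K')^d:|\Tr'(\sigma(\beta_i)ay_l)|\le1\text{ for all }i,l\}=a^{-1}\cW(1).
\]
Let $\theta(a)$ be the density of its visible points. Since $\cW(a)_I=a^{-1}\cW(1)_I$, formula \eqref{eq:density} gives $\theta(a)=\theta(1)|N'(a)|^{-d}$. By \cite{MS}, $\theta(1)>0$.

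Let $\eps>0$ be a unit of $\cO_K$, let $s\in\bN+\frac12$, and put
\[
T=\frac1{4B\eps},\qquad a_\pm=\frac{\sigma(\eps)}{s\pm1/5}.
\]
For $\bm x\in\cO_K^d\cap TD$, the number
\[
\Tr'(\sigma(\beta_i\eps x_l))=\Tr_{K/\bQ}(\beta_i\eps x_l)-\beta_i\eps x_l
\]
is within $1/4$ of an integer. So $\cW(a_+)$ and $\cW(a_-)$ select the same points of $TD$, and no such $\sigma(\bm x)$ lies on their boundaries. The number of visible points in $TD$ is therefore the same for all $a$ close enough to $a_+$ or $a_-$.

On the other hand, $\theta(a_+)-\theta(a_-)\ge2\theta(a_-)/(5s)$. Hence $|\cE(T)|\ge\theta(a_-)/(5s)$ for one of the two windows. Note that $|N'(\sigma(\eps)/s)|=4BT/s^\rho$. Thus, if $s$ is large, the window $\cW(a)$ satisfies
\begin{equation}\label{eq:gap}
T^{1/\rho}|\cE(T)|>\frac{\theta(a)}{10}\Big(\frac{|N'(a)|}{4B}\Big)^{1/\rho}
\end{equation}
for all $a$ in a neighborhood of one of $a_+,a_-$.

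Let $\mathcal G$ be the closure in $(K')^\times$ of the set of all $\sigma(\eps_0)/s_0$, where $\eps_0>0$ is a unit and $s_0>0$ is real. It is locally compact, so it is a Baire space.

By Dirichlet's unit theorem, the elements of norm $\pm1$ in $\bR\times K'$ form a compact group modulo the units. In this group, the powers of $(2^{-\rho},2)$ return arbitrarily close to the identity. So there are real numbers $\tau_k\to\infty$ and units $\eps_k>0$ with $\eps_k\tau_k^\rho\to1$ and $\sigma(\eps_k)/\tau_k\to1$.

Given $\eps_0$ and $s_0$, take $\eps=\eps_0\eps_k$ and take $s\in\bN+\frac12$ nearest to $s_0\tau_k$. Then $s,T\to\infty$ and $a_\pm\to\sigma(\eps_0)/s_0$. Consequently, for every $M$, the set of $a\in\mathcal G$ satisfying \eqref{eq:gap} for some $T\ge M$ contains a dense open subset of $\mathcal G$. Baire's theorem gives an $a$ which satisfies \eqref{eq:gap} for arbitrarily large $T$.
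\end{proof}

\subsection{Quadratic fields, Theorem \ref{thm:lower} (2), (3)}

Let $K$ be quadratic, with fundamental unit $\lambda>1$ and class number $h_K$. Take $\cW=[-w,w]^d$ with $w\in[1,2]$, and write $\cE(T,w)$ for the error. Let $\cI$ be the set of ideals with $r_I<1$, as in Remark \ref{rmk:symmetric}. It is finite by Lemma \ref{lem:description}, and it contains $\cO_K$ by \eqref{eq:norm}. Put
\[
A_J(T,w)=\#\{x\in J:|x|\le T,\ |\sigma(x)|\le w\}=\frac{4Tw}{\sqrt{D_K}N(J)}+\Delta_J(T,w).
\]
Lemma \ref{lem:count} with $d=1$ gives $\Delta_J(T,w)\ll\log(2+T/N(J))$, uniformly for $w$ in compact subsets of $(0,\infty)$.

Let $T_0$ be large and $T\in[T_0,2T_0]$. Fix $C$ such that $A_J(2T_0,2)=1$ whenever $N(J)>CT_0$. Lemma \ref{lem:description} and M\"obius inversion show that the number of visible points in $TD$ is
\[
\sum_{I\in\cI}\ \sum_{N(J)\le CT_0}\mu_K(J)\big(A_{IJ}(T,w)^d-A_{IJ}(T,r_Iw)^d\big).
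\]
Expand the powers. The terms of degree at least two in $\Delta_{IJ}$ contribute
\[
\ll T^{d-2}\sum_{N(J)\le CT_0}\log^2(2+T/N(J))\ll T^{d-1}.
\]
Extending the terms of degree zero to all $J$ costs $O(T)$. Therefore
\begin{equation}\label{eq:linear}
\vol(TD)\,\cE(T,w)=d\Big(\frac{4Tw}{\sqrt{D_K}}\Big)^{d-1}Z(T,w)+O(T^{d-1}),
\end{equation}
where
\[
Z(T,w)=\sum_{I\in\cI}\ \sum_{N(J)\le CT_0}\frac{\mu_K(J)}{N(IJ)^{d-1}}\big(\Delta_{IJ}(T,w)-r_I^{d-1}\Delta_{IJ}(T,r_Iw)\big).
\]

We show that $Z$ is large by testing it against a trigonometric polynomial. Fix an open interval $\Omega\subset[1,2]$ and a smooth function $\phi\ge0$ of integral $1$, compactly supported in $(1,2)\times\Omega$. Put
\[
\Phi(T,w)=T_0^{-1}\phi(T/T_0,w),\qquad H=T_0^{1/100}.
\]
For $\beta\in K$ let $e_\beta(T,w)=\exp(2\pi i(\eta T+\sigma(\eta)w))$, where $\eta=\beta/\sqrt{D_K}$. Error terms below may depend on $\phi$.

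\begin{lem}\label{lem:coefficient}
Let $\fm$ be a squarefree ideal, coprime to all $I\in\cI$, with $N(\fm)\le H$. Let $0\ne\beta\in\fm^{-1}$ satisfy $|\beta|\le HT_0^{-1/2}$ and $|\sigma(\beta)|\le\lambda HT_0^{1/2}$. Then
\[
\iint Z\Phi e_\beta=\frac{c_\fm}{\beta\sigma(\beta)}\sum_{\fn\mid\fm,\ \beta\in\fn^{-1}}\frac{\mu_K(\fn)}{N(\fn)^d}+O(H^6T_0^{-1/2}),
\]
where
\[
c_\fm=\frac{\sqrt{D_K}}{2\pi^2}\sum_{I\in\cI}N(I)^{-d}\prod_{\fp\nmid\fm}(1-N(\fp)^{-d})\asymp1.
\]
\end{lem}

\begin{proof}
Let $N(J)\ll T_0$, and let $r$ be $1$ or one of the $r_I$ with $I\in\cI$. The function $(a,b)\mapsto\iint_{T\ge|a|,\,rw\ge|b|}\Phi e_\beta$ is smooth and compactly supported. Poisson summation over $J$ applied to it gives
\[
\iint\Delta_J(T,rw)\,\Phi e_\beta=\frac{-1}{2\pi^2\sqrt{D_K}N(J)}\sum_{\epsilon=\pm1}\ \sum_{0\ne\xi\in J^*}\frac{\epsilon\,\widehat\Phi\big(\xi-\eta,\ \epsilon r\sigma(\xi)-\sigma(\eta)\big)}{\xi\sigma(\xi)}.
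\]
Here $\widehat\Phi(a,b)=\widehat\phi(T_0a,b)$. Call a term \emph{near} if $|\xi-\eta|\le H/T_0$ and $|\epsilon r\sigma(\xi)-\sigma(\eta)|\le H$.

We have $N(J)|\xi\sigma(\xi)|\gg1$, and by \eqref{eq:rectangle} a rectangle with sides $1/T_0$ and $1$ contains $O(1)$ points of $J^*$. By the rapid decay of $\widehat\phi$, the terms which are not near contribute $O(1/T_0)$. Also, there are $O(H^2)$ near terms.

Since $|\eta\sigma(\eta)|\gg1/H$, we have
\begin{equation}\label{eq:etalarge}
|\eta|\gg H^{-2}T_0^{-1/2},\qquad|\sigma(\eta)|\gg H^{-2}T_0^{1/2}.
\end{equation}
So a near term has $|\xi|\asymp|\eta|$ and $|\sigma(\xi)|\asymp|\sigma(\eta)|$, and the near terms have total size $O(H^3/N(J))$.

If a near term has $\xi\ne\eta$, then \eqref{eq:norm} for $\xi-\eta\in(J\fm)^*$ gives $N(J)\gg H^{-3}T_0^{1/2}$. Summed with the weights in $Z$, such terms contribute $O(H^6T_0^{-1/2})$. If a near term has $\xi=\eta$, then \eqref{eq:etalarge} forces $\epsilon=r=1$. As $\widehat\Phi(0,0)=1$ and $\eta\sigma(\eta)=-\beta\sigma(\beta)/D_K$, we obtain
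\[
\iint Z\Phi e_\beta=\frac{\sqrt{D_K}}{2\pi^2\beta\sigma(\beta)}\sum_{I\in\cI}\ \sum_{J:\ \beta IJ\subset\cO_K}\frac{\mu_K(J)}{N(IJ)^d}+O(H^6T_0^{-1/2}).
\]
Here we removed the restriction $N(J)\le CT_0$, at a cost of $O(H/T_0)$. The condition $\beta IJ\subset\cO_K$ is equivalent to $\beta\in\fn^{-1}$, where $\fn=\gcd(J,\fm)$. Summing over the part of $J$ coprime to $\fm$ finishes the proof.
\end{proof}

We will use the following classical facts about a nontrivial narrow ray class character $\chi'$ of the quadratic field $K$ (see \cite[Chapter 7]{Nar}). We have $\sum_{N(\fa)\le x}\chi'(\fa)\ll x^{1/2}$. With primes ordered by norm, the series $\sum_\fp\chi'(\fp)/N(\fp)$ converges, and the Euler product converges to $L(1,\chi')\ne0$.

\begin{proof}[Proof of Theorem \ref{thm:lower} (2), (3)]
\emph{Choice of a character.} Let $q=q_0!$ with $q_0\ge4$, and let $\chi_q$ be the Dirichlet character modulo $q$ induced by the odd character modulo $4$. Put $\chi(\fa)=\chi_q(N(\fa))$. Let $\vartheta$ run through the characters of the class group. Each $\chi\vartheta$ is a narrow ray class character, and it is nontrivial because its value at $(1+q\sqrt{D_K})$ is $-1$.

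Since the Euler products converge, $L(1,\chi\vartheta)\to1$ as $q_0\to\infty$. Fix $q_0$ so large that $|L(1,\chi\vartheta)-1|\le\frac12$ for all $\vartheta$, and $N(I)\mid q$ for all $I\in\cI$.

Put $y=(\log T_0)^{1/2}$. If $d\ge3$, let $\fm=\cO_K$. If $d=2$, let $\fm$ be the product of the primes with $N(\fp)\le y$ and $\chi(\fp)=-1$. In both cases $N(\fm)$ is coprime to $q$, and $\log N(\fm)\ll y$.

\emph{The test function.} Let $\tau(x)=\max(0,1-|x|)$, and define
\[
\kappa(\beta)=\int_1^\lambda\tau\Big(\frac{s\beta T_0^{1/2}}H\Big)\tau\Big(\frac{\sigma(\beta)}{sHT_0^{1/2}}\Big)\frac{ds}s,\qquad
\Psi=\sum_{\beta\in\fm^{-1}}\chi_q(\beta\sigma(\beta))\,\kappa(\beta)\,e_\beta.
\]
This makes sense because $\beta\sigma(\beta)$ has denominator coprime to $q$. By \eqref{eq:rectangle}, $\kappa$ is supported on $O(H^3)$ elements of $\fm^{-1}$.

Since $\widehat\tau\ge0$, Poisson summation shows that $\Psi_0=\sum_\beta\kappa(\beta)e_\beta$ is nonnegative. By \eqref{eq:etalarge}, the integral of $\Phi$ against any translate of $\Psi_0$ is $\log\lambda+o(1)$. The function $\beta\mapsto\chi_q(\beta\sigma(\beta))$ is a combination of the $q^2$ characters of $\fm^{-1}/q\fm^{-1}$, with coefficients of absolute value at most $1$. So $\Psi$ is such a combination of translates of $\Psi_0$, and
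\begin{equation}\label{eq:L1}
\iint\Phi|\Psi|\le q^2\log\lambda+o(1).
\end{equation}

\emph{The correlation.} Apply Lemma \ref{lem:coefficient} to each term of $\Psi$; the term $\beta=0$ is absent. For $0\ne\beta\in\fn^{-1}$, the ideal $\fa=\beta\fn$ lies in the class of $\fn$, which we write as $\fa\sim\fn$. Since $\chi_q$ is real and odd,
\[
\frac{\chi_q(\beta\sigma(\beta))}{\beta\sigma(\beta)}=\chi(\fn)N(\fn)\frac{\chi(\fa)}{N(\fa)}.
\]
The sum of $\kappa$ over the generators $\pm\lambda^i\beta$ of $\fa\fn^{-1}$ is $2\Upsilon\big(N(\fa)/(H^2N(\fn))\big)$, where
\[
\Upsilon(x)=\int_0^\infty\tau(s)\tau(x/s)\frac{ds}s=(1+x)\log\frac1x-2(1-x)\qquad(0<x\le1),
\]
and $\Upsilon(x)=0$ for $x\ge1$. Hence
\[
\iint Z\Phi\Psi=2c_\fm\sum_{\fn\mid\fm}\frac{\mu_K(\fn)\chi(\fn)}{N(\fn)^{d-1}}\sum_{\fa\sim\fn}\frac{\chi(\fa)}{N(\fa)}\Upsilon\Big(\frac{N(\fa)}{H^2N(\fn)}\Big)+o(1).
\]
By orthogonality of characters,
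\[
\sum_{\fa\sim\fn,\ N(\fa)\le x}\frac{\chi(\fa)}{N(\fa)}=b_\fn+O(x^{-1/2}),\qquad b_\fn=\frac1{h_K}\sum_\vartheta\overline{\vartheta(\fn)}\,L(1,\chi\vartheta).
\]
As $0\le-\Upsilon'(x)\le1/x$, partial summation shows that the inner sum is
\[
b_\fn\log(H^2N(\fn))+O(1)=2b_\fn\log H+O(y).
\]
We have $\mu_K(\fn)\chi(\fn)=1$ for $\fn\mid\fm$, and $\sum_{\fn\mid\fm}1/N(\fn)\ll\log y$. Therefore
\begin{equation}\label{eq:correlation}
\iint Z\Phi\Psi=\frac{4c_\fm\log H}{h_K}\sum_\vartheta L(1,\chi\vartheta)\prod_{\fp\mid\fm}\Big(1+\frac{\overline{\vartheta(\fp)}}{N(\fp)^{d-1}}\Big)+o(\log T_0).
\end{equation}

If $d\ge3$, the product is empty, and the sum over $\vartheta$ has absolute value at least $h_K/2$. If $d=2$, then
\[
\sum_{\fp\mid\fm}\frac{\overline{\vartheta(\fp)}}{N(\fp)}=\frac12\sum_{N(\fp)\le y}\frac{(1-\chi(\fp))\overline{\vartheta(\fp)}}{N(\fp)}+O(1).
\]
This is $O(1)$ for nontrivial $\vartheta$, and $\frac12\log\log y+O(1)$ for trivial $\vartheta$. So the sum over $\vartheta$ in \eqref{eq:correlation} has absolute value $\gg(\log y)^{1/2}\gg(\log\log T_0)^{1/2}$.

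\emph{Conclusion.} Let $\mathcal R(T)=\log T$ if $d\ge3$, and $\mathcal R(T)=\log T(\log\log T)^{1/2}$ if $d=2$. By \eqref{eq:linear}, \eqref{eq:L1} and \eqref{eq:correlation}, there is $c>0$, independent of $\Omega$ and $\phi$, such that for all large $T_0$,
\begin{equation}\label{eq:large}
|\cE(T,w)|>c\,\mathcal R(T)/T
\end{equation}
on a subset of $(T_0,2T_0)\times\Omega$ of positive measure. On this rectangle $\cE$ is continuous away from finitely many lines, so \eqref{eq:large} holds on a nonempty open subset.

Since $\Omega$ was arbitrary, for every $M$ the set of $w$ satisfying \eqref{eq:large} for some $T\ge M$ contains a dense open subset of $[1,2]$. The intersection of these sets over $M\in\bN$ is the required residual set.
\end{proof}

\end{document}
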